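\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,url}

\newcommand{\ff}{\mathcal{F}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{Intersecting families of facets of balanced complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Olarte, Santos, Spreer and Stump conjectured that in a pure flag simplicial complex without boundary no intersecting family of facets is larger than the largest family of facets through one vertex. They proved this in dimension at most $3$.

We prove the conjecture in every dimension for the barycentric subdivision of an arbitrary pure complex without boundary, in particular of any triangulated closed manifold. From dimension $4$ on, we also show that stars are the only extremal families there. We further prove the conjecture for all irreducible finite Coxeter complexes, and up to a factor of $2$ for all balanced complexes without boundary, flag or not. The full conjecture is not settled here.
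\end{abstract}

\maketitle

\section{Introduction}
The subject of this note is an Erd\H os--Ko--Rado problem for facets. Let $\cc$ be a finite simplicial complex that is \emph{pure}: all its facets (maximal faces) have the same size $d$. A family of facets is \emph{intersecting} if any two of its members share a vertex. The simplest example is a \emph{star}, the family of all facets through a given vertex. We call $\cc$ \emph{pure-EKR} if some star is a largest intersecting family of facets. Which complexes have this property?

Kalai \cite{Kal} conjectured that the complex whose facets are the triangulations of a convex polygon is pure-EKR; see \cite{LT} for recent work on this question. Olarte, Santos, Spreer and Stump \cite{OSSS} proposed a far-reaching generalization. A complex is \emph{flag} if its minimal non-faces have size $2$. A pure complex is \emph{without boundary} if each face of size $d-1$ lies in at least two facets. Their conjecture is that every pure flag complex without boundary is pure-EKR, and they single out flag manifolds and flag pseudomanifolds as special cases.

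The conjecture is proved in \cite{OSSS} for $d\le 4$, that is, in dimension at most $3$. It is also shown there that it holds for families covered by the stars of two adjacent vertices. In arbitrary dimension, it is known for clique complexes of complete multipartite graphs by a theorem of Holroyd, Spencer and Talbot \cite{HST}. The related conjecture of Chv\'atal \cite{Chv}, in which faces of all sizes are counted, was recently proved by Chang, Liu and Liu \cite{CLL}; a short proof is due to Ellis, Filmus and Friedgut \cite{EFF}. That theorem does not directly apply to facets alone.

We work with \emph{balanced} complexes. This means that the vertex set is partitioned into color classes, $V=V_1\sqcup\ldots\sqcup V_d$, and each facet $F$ has exactly one vertex $F_i$ in each $V_i$. Order complexes of graded posets, barycentric subdivisions, Coxeter complexes and buildings are balanced. We assume that each element of $V$ lies in a facet. For a face $\sigma$, a facet $F$ and a color $i$, we put
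\begin{align*}
\deg \sigma &= \text{the number of facets that contain }\sigma,\\
\Delta_i &= \max_{v\in V_i}\deg v, \qquad \Delta=\max_{i\in[d]} \Delta_i,\\
L_i(F) &= \big\{v\in V_i: (F\setminus\{F_i\})\cup\{v\}\text{ is a facet}\big\}.
\end{align*}
Thus $\Delta$ is the size of the largest star, and $\cc$ is without boundary if and only if $|L_i(F)|\ge 2$ for all $F$ and $i$.

We call a non-empty set of colors $I\subset[d]$ a \emph{product set} if for each face $\sigma$ with color set $[d]\setminus I$ there are sets $U_i\subset V_i$, $i\in I$, such that the facets containing $\sigma$ are exactly the sets $\sigma\cup\{u_i:i\in I\}$ with $u_i\in U_i$. Every single color forms a product set. Two families are \emph{cross-intersecting} if each member of one meets each member of the other. Our main estimate is as follows.

\begin{thm}\label{thm1}
Let $\cc$ be a balanced complex without boundary and $I$ be a product set of colors. Put
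$$M=\max\big(\{\Delta_i: i\in I\}\cup\{2\Delta_j: j\notin I\}\big).$$
\begin{itemize}
\item[(i)] If $\aaa,\bb$ are cross-intersecting families of facets, then $|\aaa||\bb|\le M^2$. In particular, any intersecting family of facets has size at most $M\le 2\Delta$.
\item[(ii)] If $|I|\le 2$ and $2\Delta_j<\Delta$ for all $j\notin I$, then every largest intersecting family of facets is a star.
\end{itemize}
\end{thm}

The theorem does not assume flagness, and the factor $2$ depends on neither the dimension nor the number of vertices. The bound is exact as soon as the colors with $\Delta_i>\Delta/2$ lie in a product set. This gives the following cases of the conjecture. The \emph{barycentric subdivision} $\sd\kk$ of a complex $\kk$ is the flag complex whose vertices are the non-empty faces of $\kk$ and whose faces are the chains of these.

\begin{thm}\label{thm2}\leavevmode
\begin{itemize}
\item[(i)] If $\kk$ is any pure complex without boundary, then $\sd\kk$ is pure-EKR. If $\dim \kk\ge 4$, then every largest intersecting family of facets of $\sd\kk$ is a star.
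\item[(ii)] The Coxeter complex of any irreducible finite Coxeter group is pure-EKR.
\end{itemize}
\end{thm}

In particular, one barycentric subdivision makes any triangulated closed manifold or pseudomanifold pure-EKR. The original complex need not be pure-EKR, as the boundary of a simplex shows.

These results fall short of the full conjecture in two ways. We cannot remove the factor $2$ for general balanced complexes. Also, the proof does not cover complexes that are not balanced, such as the one in Kalai's question.

To prove Theorem~\ref{thm1}, we split the vertices at random between the two families and eliminate the colors one by one. At each step the families remain cross-intersecting on the remaining colors and keep their expected sizes. When no colors are left, one of them must have vanished, and so the sizes must have large variance. On the other hand, at least half of the fluctuation caused by a vertex stays in the star of that vertex, which bounds the variance from above.

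The elimination is similar to the evolving set process of Morris and Peres \cite{MP}. Second moments on the cube $\{-1,1\}^V$, combined with the map $x\mapsto -x$, are also central in \cite{CLL,EFF}, although we do not use the results of those papers.

\section{Preliminaries}
Throughout this section and the next, $\cc$ and $I$ are as in Theorem~\ref{thm1}. We number the colors so that $I=\{1,\ldots,m\}$.

We begin by attaching to each facet a spare vertex of each color from $I$. A \emph{state} is a pair $\omega=(F,y)$, where $F$ is a facet and $y=(y_1,\ldots,y_m)$ with $y_i\in L_i(F)\setminus\{F_i\}$. We write $\omega_i=F_i$ and denote the set of all states by $\Omega$. The \emph{weight} of $\omega$ is
$$\mu(\omega)=\prod_{i\le m}\big(|L_i(F)|-1\big)^{-1},$$
so that the states with a given facet have total weight $1$. For $v\in V_i$, put
$$\Omega_v=\begin{cases}\{(F,y): v\in\{F_i,y_i\}\}&\text{if } i\le m,\\ \{(F,y): v=F_i\}&\text{if } i>m.\end{cases}$$

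\begin{lem}\label{lemw}
For each color $i$ there is a symmetric function $w_i:\Omega\times\Omega\to[0,\infty)$ with the following properties.
\begin{itemize}
\item[(a)] For each $\omega$ we have $\sum_{\omega'}w_i(\omega,\omega')=\mu(\omega)$.
\item[(b)] If $w_i(\omega,\omega')>0$, then the facets of $\omega$ and $\omega'$ differ in color $i$ and in no other color.
\item[(c)] Let $v\in V_j$, where $j>i$ or $j=i\le m$. If $w_i(\omega,\omega')>0$, then $\Omega_v$ contains both of $\omega,\omega'$ or neither.
\end{itemize}
Moreover, $\mu(\Omega_v)=2\deg v$ if the color of $v$ is in $I$, and $\mu(\Omega_v)=\deg v$ otherwise.
\end{lem}

\begin{proof}
First, let $i>m$. For $\omega=(F,y)$ and $\omega'=(F',y')$, put
$$w_i(\omega,\omega')=\frac{\mu(\omega)\mu(\omega')}{|L_i(F)|-1}$$
if $F$ and $F'$ differ exactly in color $i$, and put $w_i(\omega,\omega')=0$ otherwise. In the first case $L_i(F)=L_i(F')$, so $w_i$ is symmetric. Properties (a) and (b) are clear. Property (c) follows from (b), since for $j>i>m$ membership in $\Omega_v$ depends only on the vertex of color $j$ in the facet.

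Next, let $i\le m$. As $I$ is a product set, the sets $L_1(F),\ldots,L_m(F)$ depend only on $F_{m+1},\ldots,F_d$. Hence exchanging $F_i$ and $y_i$ is a weight-preserving involution $s_i$ of $\Omega$. Put $w_i(\omega,s_i\omega)=\mu(\omega)$, and let $w_i$ vanish on all other pairs. Properties (a)--(c) are immediate.

Finally, for any color $i$ and $v\in V_i$, the states with $F_i=v$ have total weight $\deg v$. If $i\le m$, then $s_i$ maps them bijectively onto the states with $y_i=v$.
\end{proof}

We now describe the elimination of colors. Let $x\in\{-1,1\}^V$ be uniformly random, and write $x_{>i}$ for its restriction to $V_{i+1}\cup\ldots\cup V_d$. Given a family of facets $\aaa$, we define functions $\psi_i=\psi_i^{\aaa}$ on $\Omega\times\{-1,1\}^V$ for $i=d,d-1,\ldots,0$. Put $\psi_d(\omega,x)=1$ if the facet of $\omega$ belongs to $\aaa$, and $\psi_d(\omega,x)=0$ otherwise. Then put
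\begin{equation}\label{eqstep}
\mu(\omega)\psi_{i-1}(\omega,x)=\sum_{\omega'\in\Omega}w_i(\omega,\omega')\Big[\frac{p+p'}2+x_{\omega_i}\frac{(p-p')_+}2+x_{\omega'_i}\frac{(p'-p)_+}2\Big],
\end{equation}
where $p=\psi_i(\omega,x)$, $p'=\psi_i(\omega',x)$ and $z_+=\max\{z,0\}$.

The bracket in \eqref{eqstep} has a simple meaning. If $p=p'$, it is the common value. Otherwise, look at the vertex of color $i$ in the state with the larger value. The bracket equals $\max\{p,p'\}$ if this vertex has sign $+1$, and $\min\{p,p'\}$ if it has sign $-1$. By induction and (a), we have $0\le\psi_i\le1$, and $\psi_i$ depends on $x$ only through $x_{>i}$.

The first property of this process is that it preserves cross-intersection.

\begin{lem}\label{lemcross}
Let $\aaa,\bb$ be cross-intersecting families of facets, $0\le i\le d$ and $x\in\{-1,1\}^V$. If $\psi_i^\aaa(\omega,x)>0$ and $\psi_i^\bb(\eta,-x)>0$, then $\omega_k=\eta_k$ for some color $k\le i$. In particular, for each $x$ at least one of the functions $\psi_0^\aaa(\cdot,x)$ and $\psi_0^\bb(\cdot,-x)$ is identically zero.
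\end{lem}

\begin{proof}
For $i=d$ this is the hypothesis. Assume the statement for some $i\ge1$, and let $\psi_{i-1}^\aaa(\omega,x)>0$ and $\psi_{i-1}^\bb(\eta,-x)>0$.

Let $P\subset V_i$ consist of the vertices $\alpha_i$, where $\alpha$ ranges over the states that satisfy $\psi_i^\aaa(\alpha,x)>0$ and $\alpha_k=\omega_k$ for all $k<i$. Some term of \eqref{eqstep} is positive. If both $p$ and $p'$ are positive in this term, then $|P|\ge2$ by (b). Otherwise exactly one of them is positive, and the bracket is the maximum. In that case $P$ contains a vertex $v$ with $x_v=1$.

Define $P'$ in the same way from $\bb$, $\eta$ and $-x$. Then either $|P'|\ge2$, or $P'$ contains a vertex $v'$ with $x_{v'}=-1$. In every case we can choose \emph{distinct} vertices $v\in P$ and $v'\in P'$. By the induction hypothesis, the corresponding two states agree in some color $k\le i$. Since $v\ne v'$, we have $k<i$, and hence $\omega_k=\eta_k$.
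\end{proof}

The second property describes how the total weight changes, and where the change is located. For $v\in V_i$, put
\begin{equation}\label{eqbeta}
\beta_v(x)=\beta_v^\aaa(x)=\sum_{\omega:\,\omega_i=v}\ \sum_{\omega'}w_i(\omega,\omega')\big(\psi_i(\omega,x)-\psi_i(\omega',x)\big)_+.
\end{equation}
This is a non-negative function of $x_{>i}$. Put $\theta_v=1$ if $i\le m$, and $\theta_v=\frac12$ if $i>m$.

\begin{lem}\label{lemmass}
For any family of facets $\aaa$ and any $x$ we have
\begin{equation}\label{eqtotal}
\sum_{\omega\in\Omega}\mu(\omega)\psi_0(\omega,x)=|\aaa|+\sum_{v\in V}x_v\beta_v(x).
\end{equation}
Furthermore, if $v\in V_i$ and $r$ is a real function of $x_{>i}$, then
\begin{equation}\label{eqlocal}
\E\Big[x_v\,r\sum_{\omega\in\Omega_v}\mu(\omega)\psi_0(\omega,x)\Big]=\theta_v\,\E[r\beta_v].
\end{equation}
\end{lem}

\begin{proof}
Sum \eqref{eqstep} over all $\omega$. By (a) and the symmetry of $w_i$, the first term of the bracket contributes $\sum_\omega\mu(\omega)\psi_i(\omega,x)$. Each of the other two terms contributes $\frac12\sum_{v\in V_i}x_v\beta_v$. Combining these identities for all $i$, we get \eqref{eqtotal}.

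Now fix $v\in V_i$ and put $S_k=\sum_{\omega\in\Omega_v}\mu(\omega)\psi_k(\omega,x)$. Let $1\le k<i$, and average \eqref{eqstep} for the color $k$ over the signs in $V_k$. The last two terms of the bracket disappear. By (c), no pair of positive $w_k$-weight joins $\Omega_v$ to its complement. Hence (a) and the symmetry of $w_k$ give $\E[S_{k-1}\mid x_{>k}]=S_k$. It follows that
$$\E[x_v\,r\,S_0]=\E[x_v\,r\,S_{i-1}].$$

For fixed $x_{>i}$, the quantity $S_{i-1}$ is an affine function of the signs in $V_i$. It remains to check that the coefficient of $x_v$ is $\theta_v\beta_v$. The second term of the bracket contributes $\beta_v/2$, because all states with $\omega_i=v$ lie in $\Omega_v$. The third term contributes through the pairs with $\omega\in\Omega_v$ and $\omega'_i=v$. If $i>m$, then all such pairs have weight zero by (b). If $i\le m$, then by (c) every pair of positive weight with $\omega'_i=v$ has $\omega\in\Omega_v$, and the third term contributes another $\beta_v/2$.
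\end{proof}

\section{Proof of Theorem~\ref{thm1}}
Let $\aaa,\bb$ be cross-intersecting, and put $a=|\aaa|$, $b=|\bb|$. We may assume that $a,b>0$. We run the process for $\aaa$ with the signs $x$ and for $\bb$ with the signs $-x$. Put
\begin{align*}
\varphi(\omega,x)&=\sqrt b\,\psi_0^\aaa(\omega,x)-\sqrt a\,\psi_0^\bb(\omega,-x),\\
Y(x)&=\sum_{\omega\in\Omega}\mu(\omega)\varphi(\omega,x),\\
\gamma_v(x)&=\sqrt b\,\beta_v^\aaa(x)+\sqrt a\,\beta_v^\bb(-x).
\end{align*}
By \eqref{eqtotal}, we have $Y=a\sqrt b-b\sqrt a+\sum_v x_v\gamma_v$.

The functions $x_v\gamma_v$ have mean zero and are pairwise orthogonal. Indeed, if $u\ne v$ and the color of $v$ is at most that of $u$, then $x_v$ is independent of $(\gamma_v,x_u,\gamma_u)$. Consequently,
\begin{equation}\label{eqvar}
\E Y=a\sqrt b-b\sqrt a,\qquad \Var Y=\sum_{v\in V}\E\gamma_v^2.
\end{equation}
We estimate this sum from both sides.

\begin{lem}\label{lemlow}
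We have $\sum_v\E\gamma_v^2\ge4(ab)^{3/2}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lemcross}, $Y$ is the difference of two non-negative random variables that are never positive at the same time. By \eqref{eqtotal}, their means are $a\sqrt b$ and $b\sqrt a$. Thus $\E|Y|=a\sqrt b+b\sqrt a$, and
$$\Var Y\ge(\E|Y|)^2-(\E Y)^2=4(ab)^{3/2}.$$
Now apply \eqref{eqvar}.
\end{proof}

Put $M_v=\deg v$ if the color of $v$ is in $I$, and $M_v=2\deg v$ otherwise. Then $M=\max_vM_v$. By Lemma~\ref{lemw}, in both cases we have
\begin{equation}\label{eqM}
\frac{\theta_v^2}{\mu(\Omega_v)}=\frac1{2M_v}.
\end{equation}

\begin{lem}\label{lemup}
We have $\sum_v\E\gamma_v^2/M_v\le4ab$.
\end{lem}

\begin{proof}
Equip the real functions on $\Omega\times\{-1,1\}^V$ with the inner product
$$\langle f,g\rangle=\E\sum_{\omega\in\Omega}\mu(\omega)f(\omega,x)g(\omega,x).$$
Let $g_v(\omega,x)=x_v\gamma_v(x)$ for $\omega\in\Omega_v$, and $g_v(\omega,x)=0$ otherwise. These functions are pairwise orthogonal, because this is already so for each fixed $\omega$. We also have $\|g_v\|^2=\mu(\Omega_v)\E\gamma_v^2$.

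Apply \eqref{eqlocal} to $\aaa$ with $r(x)=\gamma_v(x)$. Apply it also to $\bb$ with $r(x)=\gamma_v(-x)$, and then replace $x$ by $-x$. Together, these give
$$\langle\varphi,g_v\rangle=\theta_v\,\E\Big[\gamma_v(x)\big(\sqrt b\,\beta_v^\aaa(x)+\sqrt a\,\beta_v^\bb(-x)\big)\Big]=\theta_v\,\E\gamma_v^2.$$
By Bessel's inequality and \eqref{eqM},
$$\|\varphi\|^2\ge\sum_{v:\,g_v\ne0}\frac{\langle\varphi,g_v\rangle^2}{\|g_v\|^2}=\sum_{v\in V}\frac{\E\gamma_v^2}{2M_v}.$$
On the other hand, both functions $\psi_0$ take values in $[0,1]$, and so
$$\varphi(\omega,x)^2\le b\,\psi_0^\aaa(\omega,x)+a\,\psi_0^\bb(\omega,-x).$$
By \eqref{eqtotal}, this implies $\|\varphi\|^2\le2ab$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Lemmas~\ref{lemlow} and~\ref{lemup} give
\begin{equation}\label{eqfinal}
4(ab)^{3/2}\le\sum_{v\in V}\E\gamma_v^2\le M\sum_{v\in V}\frac{\E\gamma_v^2}{M_v}\le4Mab.
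\end{equation}
Hence $ab\le M^2$. An intersecting family is cross-intersecting with itself, so (i) is proved.

Under the assumptions of (ii) we have $M=\Delta$. Thus a largest intersecting family $\ff$ has size exactly $\Delta$. Take $\aaa=\bb=\ff$. Then all inequalities in \eqref{eqfinal} are equalities. If $v\in V_j$ with $j>m$, then $M_v<M$, and so $\gamma_v$ is identically zero. As $\gamma_v$ is a sum of two non-negative terms, $\beta_v$ is identically zero as well.

By \eqref{eqbeta} and the symmetry of $w_j$, it follows that $\psi_j(\omega,x)=\psi_j(\omega',x)$ whenever $j>m$ and $w_j(\omega,\omega')>0$. Now \eqref{eqstep} gives $\psi_{j-1}=\psi_j$ for all $j>m$, and so $\psi_m=\psi_d$.

Lemma~\ref{lemcross} with $i=m$ then says that any two members of $\ff$ share a vertex of color at most $m$. If $m=1$, all members of $\ff$ have the same vertex of color $1$. If $m=2$, the pairs $\{F_1,F_2\}$, $F\in\ff$, are pairwise intersecting edges of a bipartite graph, and so they have a common vertex. In both cases $\ff$ is contained in a star. Since $|\ff|=\Delta$, it is the whole star.
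\end{proof}

\section{Proof of Theorem~\ref{thm2}}
All complexes in Theorem~\ref{thm2} are pure, flag and without boundary. In dimension at most $3$ such complexes are pure-EKR by the main theorem of \cite{OSSS}. We may therefore assume that the facets have size $d\ge5$.

For barycentric subdivisions we need to compare the degrees of nested faces. This is done by a double counting of local LYM type. A similar count is used in \cite{Kup} to compare stars in the layers of a complex.

\begin{lem}\label{lemlym}
Let $\kk$ be a pure complex without boundary, with facets of size $d$. If $\sigma$ is a face of size $j$ and $v\in\sigma$, then
$$\deg_\kk\sigma\le\frac{d-j+1}{d}\deg_\kk v.$$
\end{lem}

\begin{proof}
For $u\in\sigma\setminus\{v\}$, let $\mathcal N_u$ be the family of facets that contain $\sigma\setminus\{u\}$ but not $u$. If a facet $F$ contains $\sigma$, then $F\setminus\{u\}$ lies in another facet $F'$, and $F'\in\mathcal N_u$. Given $F'$, we recover $F$ by adding $u$ and deleting one of the $d-j+1$ vertices of $F'\setminus\sigma$. Thus $|\mathcal N_u|\ge\deg_\kk\sigma/(d-j+1)$.

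The $j-1$ families $\mathcal N_u$ and the family of facets containing $\sigma$ are pairwise disjoint, and all their members contain $v$. Therefore
$$\deg_\kk v\ge\Big(1+\frac{j-1}{d-j+1}\Big)\deg_\kk\sigma=\frac d{d-j+1}\deg_\kk\sigma.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
(i) The facets of $\cc=\sd\kk$ are the chains $\sigma_1\subset\ldots\subset\sigma_d$ of faces of $\kk$ with $|\sigma_j|=j$. Coloring each face by its size makes $\cc$ balanced. If the rest of the chain is fixed, then there are two choices for $\sigma_j$ when $j<d$, and at least two when $j=d$. So $\cc$ is indeed without boundary. Given $\sigma_2,\ldots,\sigma_{d-1}$, the faces $\sigma_1$ and $\sigma_d$ are chosen independently of each other. Hence $I=\{1,d\}$ is a product set.

A face $\sigma$ of size $j$ lies in $j!\,(d-j)!\deg_\kk\sigma$ maximal chains. Let $2\le j\le d-1$ and $v\in\sigma$. By Lemma~\ref{lemlym}, the ratio between the numbers of maximal chains through $\sigma$ and through $\{v\}$ is
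$$\frac{j!\,(d-j)!\deg_\kk\sigma}{(d-1)!\deg_\kk v}\le\frac{j!\,(d-j+1)!}{d!}=\frac{d+1}{\binom{d+1}j}\le\frac{d+1}{\binom{d+1}2}=\frac2d<\frac12.$$
Thus $2\Delta_j<\Delta_1\le\Delta$ for all $j\notin I$, and Theorem~\ref{thm1}(ii) applies.

(ii) Let $(W,S)$ be an irreducible finite Coxeter system of rank $d\ge5$. We use the standard description of its Coxeter complex; see \cite{AB}. The colors are the generators $s\in S$. The vertices of color $s$ are the cosets $wW_{S\setminus\{s\}}$, where $W_J$ denotes the subgroup generated by $J$. The facets correspond to the elements of $W$, and the facets containing a face with color set $S\setminus J$ form a coset of $W_J$. In particular, each face of size $d-1$ lies in exactly two facets, and $\Delta_s=|W|/|V_s|$.

Let $I$ be the set of leaves of the Coxeter diagram. These generators commute with each other, so $W_I\cong(\mathbb Z/2\mathbb Z)^{I}$. For $s\in I$ and $u\in W_I$, the coset $wuW_{S\setminus\{s\}}$ equals $wsW_{S\setminus\{s\}}$ if $s$ occurs in $u$, and equals $wW_{S\setminus\{s\}}$ otherwise. Hence $I$ is a product set.

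The numbers $|V_s|$ are the indices of the maximal parabolic subgroups. For the groups of rank at least $5$ they are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
Type & $|V_s|$ at one of the leaves & $|V_s|$ at the nodes that are not leaves\\ \hline
$A_d$ & $d+1$ & $\binom{d+1}{j}$, \ $2\le j\le d-1$\\
$B_d$ & $2d$ & $2^j\binom dj$, \ $2\le j\le d-1$\\
$D_d$ & $2d$ & $2^j\binom dj$, \ $2\le j\le d-2$\\
$E_6$ & $27$ & at least $216$\\
$E_7$ & $56$ & at least $756$\\
$E_8$ & $240$ & at least $6720$
\end{tabular}
\end{center}
In each row, every number in the last column is at least twice the number in the middle column. Therefore $2\Delta_s\le\Delta$ for all $s\notin I$. So $M=\Delta$, and Theorem~\ref{thm1}(i) completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} P. Abramenko and K.\,S. Brown, \emph{Buildings: Theory and Applications}, Graduate Texts in Mathematics 248, Springer, 2008.

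\bibitem{CLL} F. Chang, H. Liu and M. Liu, \emph{A proof of Chv\'atal's conjecture via a sharp correlation inequality}, arXiv:2609.19123.

\bibitem{Chv} V. Chv\'atal, \emph{Intersecting families of edges in hypergraphs having the hereditary property}, in: Hypergraph Seminar, Lecture Notes in Mathematics 411, Springer, 1974, 61--66.

\bibitem{EFF} D. Ellis, Y. Filmus and E. Friedgut, \emph{Chv\'atal's conjecture: a proof from The Book}, arXiv:2609.28404.

\bibitem{HST} F. Holroyd, C. Spencer and J. Talbot, \emph{Compression and Erd\H os--Ko--Rado graphs}, Discrete Math. 293 (2005), 155--164.

\bibitem{Kal} G. Kalai, \emph{Intersecting family of triangulations}, MathOverflow, \url{https://mathoverflow.net/q/114646}.

\bibitem{Kup} A. Kupavskii, \emph{Intersection theorems for uniform subfamilies of hereditary families}, arXiv preprint, 2023.

\bibitem{LT} I. Leader and T.\,S. Tan, \emph{Some results on intersecting families of triangulations}, arXiv:2610.39116.

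\bibitem{MP} B. Morris and Y. Peres, \emph{Evolving sets, mixing and heat kernel bounds}, Probab. Theory Related Fields 133 (2005), 245--266.

\bibitem{OSSS} J. Olarte, F. Santos, J. Spreer and C. Stump, \emph{The EKR property for flag pure simplicial complexes without boundary}, J. Combin. Theory Ser. A 172 (2020), 105205; arXiv:1710.02518.

\end{thebibliography}

\end{document}
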